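\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\He}{\operatorname{He}}

\begin{document}

\begin{center}
{\bf\Large Change-of-variable formulas for the multi-dimensional fractional Brownian motion in Brownian time, along random and deterministic partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a two-sided $d$-dimensional fractional Brownian motion of index $H\in(0,1)$, let $Y$ be an independent Brownian motion, and put $Z_t=X_{Y_t}$. The known It\^o-type formulas for $f(Z_t)$ use Riemann sums along hitting times of $Y$. We determine the behaviour of the sums along deterministic uniform partitions. For the midpoint and trapezoidal rules the critical index is $1/3$, instead of $1/6$. Above it the classical formula holds, along arbitrary deterministic partitions. At $H=1/3$ the formula holds in law, with an It\^o correction that runs in the time $t$ and not in the time $Y_t$. Below $1/3$ the sums diverge unless $f$ is a polynomial of degree at most two. For both kinds of partitions we treat every dimension and every symmetric quadrature rule, and the convergence is functional. We only require continuity of the derivatives that appear in the formula, that is, $f\in C^3$ for the two rules above.
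\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with change-of-variable formulas for the fractional Brownian motion in Brownian time (fBmBt) in any dimension $d\geq1$. This is the process
\[
Z_t=X_{Y_t},\qquad t\geq0,
\]
where the coordinates of $X=(X^1,\dots,X^d)$ are independent two-sided fractional Brownian motions of index $H\in(0,1)$, and $Y$ is a real standard Brownian motion independent of $X$.

We first review the earlier work. For $d=1$ and $H=1/2$, $Z$ is Burdzy's iterated Brownian motion (iBm) \cite{Bu1}. It is not a semimartingale, and the first candidate for an integral is the limit of symmetric sums such as
\begin{equation}\label{naive}
\sum_{k=0}^{\lfloor nt\rfloor-1}\nabla f\Big(\frac{Z_{k/n}+Z_{(k+1)/n}}2\Big)\cdot\big(Z_{(k+1)/n}-Z_{k/n}\big).
\end{equation}
These sums do not separate $X$ from $Y$. Khoshnevisan and Lewis \cite{KL1,KL2} therefore replaced the times $k/n$ by the successive times $T_{k,n}$ at which $Y$ reaches a new point of the grid $2^{-n/2}\Z$, and obtained a Stratonovich formula for iBm. Nourdin and Zeineddine \cite{NoZ} treated the other values of $H$ in dimension one. In dimension two, Zeineddine proved the following.

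\begin{theorem}[\cite{Z1}]\label{old}
Let $d=2$, $f\in C_b^\infty(\R^2)$ and $t>0$, and form the midpoint sums along $(T_{k,n})_{k\leq2^nt}$. For $H>1/6$ they tend to $f(Z_t)-f(0)$ in probability. For $H=1/6$ they converge stably, and the limit differs from $f(Z_t)-f(0)$ by four integrals over $[0,Y_t]$ of the third derivatives of $f$ against independent Brownian motions. For $H<1/6$ and $f(x,y)=x^3$ they do not converge stably.
\end{theorem}

Later progress mostly concerns $d=1$. For the process $X$, Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} had associated the threshold $H=1/(2m)$ with a symmetric quadrature rule of order $m$ (see Definition \ref{def}). The formula in law at the threshold, due to Nourdin, R\'eveillac and Swanson \cite{NRS} for the trapezoidal rule, was extended to all rules by Binotto, Nourdin and Nualart \cite{BNN} for $f\in C^{10m-5}$ with moderate growth. Harnett, Jaramillo and Nualart \cite{HJN} reduced the assumption to $f\in C^{4m-2}$. Nualart and Zeineddine \cite{NuZ} proved a functional limit theorem for the symmetric weighted $m$-th variation of $X$ for all $H<1/2$. Their weight, which plays the role of $f^{(m)}$, is of class $C^m$. They deduced a limit theorem for $Z$ along $(T_{k,n})$, completing \cite{NP,Z2}. Liu and Tindel \cite{LT} gave a general method for weights controlled by a rough path. Matsuda and Perkowski \cite{MP} treated trapezoidal sums for a multi-dimensional $X$ under weak H\"older assumptions when $H>1/6$.

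All of the above formulas for $Z$ use the times $T_{k,n}$. The deterministic case is singled out as difficult in \cite{KL2,Z1,Z2}. Burdzy \cite{Bu2} studied unweighted variations of iBm along deterministic partitions, and found a Brownian limit for the signed quadratic variation. To our knowledge, no change-of-variable formula has been proved for the sums (\ref{naive}).

We have two goals: to settle the behaviour of (\ref{naive}) for every $H$, and to extend Theorem \ref{old} to all dimensions and rules with no more smoothness than its statement needs.

\begin{definition}\label{def}
Let $\nu$ be a probability measure on $[0,1]$, invariant under $\theta\mapsto1-\theta$ and different from Lebesgue measure. Its order $m$ is the least positive integer such that
\[
c_\nu:=\frac1{(m-1)!}\Big(\frac1m-\int_0^1\theta^{m-1}\nu(d\theta)\Big)\neq0 .
\]
For $f\in C^1(\R^d)$ and $a,b\in\R^d$, put
\[
J_f(a,b)=\int_0^1\nabla f\big(a+\theta(b-a)\big)\cdot(b-a)\,\nu(d\theta),\qquad
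\Err_f(a,b)=f(b)-f(a)-J_f(a,b).
\]
The Riemann sums along the random and the uniform partitions are
\[
\tilde O_n(f,t)=\sum_{k=0}^{\lfloor2^nt\rfloor-1}J_f(Z_{T_{k,n}},Z_{T_{k+1,n}}),\qquad
O_n(f,t)=\sum_{k=0}^{\lfloor nt\rfloor-1}J_f(Z_{k/n},Z_{(k+1)/n}).
\]
The errors $\tilde R_n(f,t)$ and $R_n(f,t)$ are the same sums with $\Err_f$ in place of $J_f$.
\end{definition}

By symmetry, $m$ is odd and $m\geq3$. The midpoint rule has $(m,c_\nu)=(3,\frac1{24})$, the trapezoidal rule has $(3,-\frac1{12})$, and the Gauss rule with $r$ nodes has $m=2r+1$.

Let $\Sym$ be the Euclidean space of symmetric $m$-tensors over $\R^d$, so that $D^mf(a)\in\Sym$. For $\alpha\in\Sym$ and $v\in\R^d$ write $P_\alpha(v)=\langle\alpha,v^{\otimes m}\rangle$. For $\xi=X$ with $H<1/2$, and for $\xi=Z$ with any $H$, set
\begin{equation}\label{Sigma}
\Sigma_\xi(\alpha)=E\big[P_\alpha(\xi_1)^2\big]+2\sum_{k\geq1}E\big[P_\alpha(\xi_1)P_\alpha(\xi_{k+1}-\xi_k)\big].
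\end{equation}
We shall prove that the series converges and that the quadratic form $\Sigma_\xi$ is positive definite. Let $(B_x)_{x\in\R}$ and $(W_t)_{t\geq0}$ be $\Sym$-valued Brownian motions, independent of $(X,Y)$, with
\[
E\langle\alpha,B_1\rangle^2=\Sigma_X(\alpha),\qquad E\langle\alpha,W_1\rangle^2=\Sigma_Z(\alpha).
\]
Integrals against them are Wiener integrals given $(X,Y)$, and $\int_0^x=-\int_x^0$ for $x<0$. \emph{Stable} convergence means convergence in law jointly with $(X,Y)$.

Our first result concerns $X$ alone.

\begin{theorem}\label{thmX}
Let $H<1/2$ and $f\in C^m(\R^d)$. As $\delta\to0$, stably in $C(\R)$,
\[
\Big(\delta^{\frac12-mH}\int_0^{x/\delta}\Err_f\big(X_{\delta\lfloor r\rfloor},X_{\delta\lfloor r\rfloor+\delta}\big)\,dr\Big)_{x\in\R}
\longrightarrow\Big(c_\nu\int_0^x\langle D^mf(X_u),dB_u\rangle\Big)_{x\in\R}.
\]
\end{theorem}

The integral on the left is a linearly interpolated partial sum. The next theorem contains Theorem \ref{old}.

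\begin{theorem}[Random partitions]\label{thmT}
Let $f\in C^m(\R^d)$. If $H<1/2$ then, stably in $D[0,\infty)$,
\begin{equation}\label{limT}
2^{n(2mH-1)/4}\,\tilde R_n(f,t)\longrightarrow c_\nu\int_0^{Y_t}\langle D^mf(X_u),dB_u\rangle .
\end{equation}
Moreover:
\begin{enumerate}
\item If $\frac1{2m}<H<1$, then $\tilde O_n(f,t)\to f(Z_t)-f(0)$ in probability, locally uniformly in $t$.
\item If $H=\frac1{2m}$ then, stably in $D[0,\infty)$,
\[
\tilde O_n(f,t)\longrightarrow f(Z_t)-f(0)-c_\nu\int_0^{Y_t}\langle D^mf(X_u),dB_u\rangle .
\]
\item Let $t>0$, and suppose that $f$ is not a polynomial of degree less than $m$. Then $\tilde O_n(f,t)$ does not converge in probability if $H=\frac1{2m}$, and has no tight subsequence if $H<\frac1{2m}$.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}[Deterministic partitions]\label{thmD}
Let $f\in C^m(\R^d)$. For every $H\in(0,1)$, stably in $D[0,\infty)$,
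\begin{equation}\label{limD}
n^{(mH-1)/2}\,R_n(f,t)\longrightarrow c_\nu\int_0^t\langle D^mf(Z_s),dW_s\rangle .
\end{equation}
Moreover:
\begin{enumerate}
\item If $H>\frac1m$, then $O_n(f,t)\to f(Z_t)-f(0)$ in probability, locally uniformly in $t$. For fixed $t$, the sums $\sum_kJ_f(Z_{t_k},Z_{t_{k+1}})$ have the same limit in probability along any sequence of deterministic partitions $(t_k)$ of $[0,t]$ whose mesh tends to $0$.
\item If $H=\frac1m$ then, stably in $D[0,\infty)$,
\[
O_n(f,t)\longrightarrow f(Z_t)-f(0)-c_\nu\int_0^t\langle D^mf(Z_s),dW_s\rangle .
\]
\item Let $t>0$, and suppose that $f$ is not a polynomial of degree less than $m$. Then $O_n(f,t)$ does not converge in probability if $H=\frac1m$, and has no tight subsequence if $H<\frac1m$.
\end{enumerate}
\end{theorem}

For polynomials of degree less than $m$ one has $\Err_f=0$, so these statements cover every $f\in C^m$. For iBm, the sums (\ref{naive}) converge to the Khoshnevisan--Lewis integral. For $1/6<H<1/3$ they diverge in general, although the sums along $(T_{k,n})$ converge. For every $H$, a Gauss rule with enough nodes gives the classical formula.

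The proofs do not use Malliavin integration by parts, which is the main source of the extra derivatives in earlier work. They use the antisymmetry $\Err_f(b,a)=-\Err_f(a,b)$. We show that a sum of $N$ consecutive values of \emph{any} antisymmetric Borel function of moderate growth, along $X$ (with $H<1/2$) or along $Z$, is of order $\sqrt N$. This reduces the problem to trigonometric polynomials.

Several ingredients are borrowed. Conditioning $X$ on its distant past is in the spirit of \cite{MP}, and the dyadic decomposition of Section 3 follows \cite{PU,Le}. The forward--backward decomposition of Section 5 is a discrete form of that of Lyons and Zheng \cite{LZ}. The martingale approximation in that section is the method of Kipnis and Varadhan \cite{KV}, as developed for antisymmetric functionals by De Masi, Ferrari, Goldstein and Wick \cite{DFGW}. Freezing the weight on large blocks is standard, see \cite{BNN,NuZ}.

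Section 2 collects the setting, the tools and three lemmas. Theorems \ref{thmX}, \ref{thmT} and \ref{thmD} are proved in Sections 3, 4 and 5. Section 6 contains the proof of the last lemma of Section 2.

\section{Setting, tools, notation and technical lemmas}

\subsection{The random partitions}

Set $T_{0,n}=0$ and $T_{k+1,n}=\inf\{s>T_{k,n}:|Y_s-Y_{T_{k,n}}|=2^{-n/2}\}$. By \cite[Lemma 2.2]{KL1}, for every $t$,
\begin{equation}\label{KL}
\sup_{s\leq t}|T_{\lfloor2^ns\rfloor,n}-s|\to0\quad\text{almost surely.}
\end{equation}

\subsection{Results used without proof}

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$ and $\He_q$ for the $q$-th Hermite polynomial.

\begin{itemize}
\item[(a)] \emph{Burkholder's inequality.} Martingale differences satisfy $\|\sum D_k\|_4\leq C(\sum\|D_k\|_4^2)^{1/2}$.

\item[(b)] \emph{Kolmogorov's criterion.} The continuous processes with $A_0=0$ and $\|A_t-A_s\|_4\leq K|t-s|^{1/2}$ form a tight family, and satisfy $\|\sup_{|t|\leq T}|A_t|\|_4\leq C_TK$.

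\item[(c)] \emph{Gaussian limits.} If $(g_k)$ is a stationary standard Gaussian sequence with summable covariance, then $N^{-1/2}\sum_{k<N}\He_q(g_k)$ has a Gaussian limit in law for $q\geq1$ \cite{BM}. Suppose that each coordinate of a sequence of random vectors lies in a fixed Wiener chaos and has a Gaussian limit, and that the covariance matrices converge. Then the vectors have a Gaussian limit with the limiting covariance \cite{PT}.

\item[(d)] \emph{Martingale invariance principle} \cite[Theorem VIII.3.33]{JS}. Let $D_k^\delta$ be square integrable vector martingale differences, and let $E_k$ denote conditioning on the past of $D_k^\delta$. Suppose that, in probability and for all $t,\varepsilon>0$,
\[
\sum_{k<t/\delta}E_k[D_k^\delta\otimes D_k^\delta]\to t\Gamma,\qquad
\sum_{k<t/\delta}E_k\big[|D_k^\delta|^2\mathbf 1_{\{|D_k^\delta|>\varepsilon\}}\big]\to0,
\]
with $\Gamma$ deterministic. Then $(\sum_{k<\lfloor t/\delta\rfloor}D_k^\delta)_{t\geq0}$ converges in law to a Brownian motion with covariance $\Gamma$.

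\item[(e)] \emph{Shifted stochastic sewing.} Let $\Xi_{s,u}$ be $\F_u$-measurable for $0\leq s\leq u\leq t$. Suppose that, for some $\varepsilon>0$ and all $0\leq r<s$ in the second bound,
\[
\|\Xi_{s,u}\|_2\leq K(u-s)^{\frac12+\varepsilon},\qquad
\|E[\Xi_{s,u}|\F_r]\|_2\leq K(s-r)^{-\frac12}(u-s)^{1+\varepsilon}.
\]
Then $\sum_k\Xi_{t_k,t_{k+1}}\to0$ in $L^2$ as the mesh of the partition $(t_k)$ tends to $0$. This is \cite[Theorem 1.1]{MP} with exponents $(\alpha,\beta_1,\beta_2)=(\frac12,1+\varepsilon,\frac12+\varepsilon)$. The limit is zero because the zero process satisfies the two bounds that characterize it there.
\end{itemize}

\subsection{Notation}

The letter $C$ denotes a finite constant whose value may vary, and $\varphi_s$ is the centred Gaussian density with covariance $s\,\mathrm{Id}$, on $\R$ or on $\R^d$.

We extend $Y$ to negative times by an independent Brownian motion, so that $Z$ is indexed by $\R$. Stable convergence still refers to $X$ and $(Y_t)_{t\geq0}$. The triple $(\xi,h,I)$ stands for either
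\[
(X,H,\R)\ \text{ with }H<1/2,\qquad\text{or}\qquad(Z,H/2,\R_+)\ \text{ with }H\in(0,1).
\]
In both cases $(\xi_t)_{t\in\R}$ is continuous, and each of the processes
\[
\xi_{s+t}-\xi_s,\qquad\xi_{-t},\qquad\xi^{(\delta)}_t:=\delta^{-h}\xi_{\delta t}\qquad(t\in\R)
\]
has the law of $\xi$. For $t\in I$ put
\begin{align*}
A^\delta_t(f)&=\delta^{\frac12-mh}\int_0^{t/\delta}\Err_f\big(\xi_{\delta\lfloor r\rfloor},\xi_{\delta\lfloor r\rfloor+\delta}\big)\,dr,&
V^\delta_t&=\sqrt\delta\int_0^{t/\delta}\big(\xi^{(\delta)}_{\lfloor r\rfloor+1}-\xi^{(\delta)}_{\lfloor r\rfloor}\big)^{\otimes m}dr .
\end{align*}
Let $\mathscr A$ be the space of Borel functions $F:\R^d\times\R^d\to\mathbb C$ such that
\[
F(b,a)=-F(a,b),\qquad\|F\|_*:=\sup_{a,b}\frac{|F(a,b)|}{(1+|b-a|)^{m+1}}<\infty ,
\]
and write $S_{j,N}(F)=\sum_{k=j}^{j+N-1}F(\xi_k,\xi_{k+1})$. Since $m$ is odd, $\mathscr A$ contains the functions
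\[
F_{\mu,\alpha}(a,b)=e^{i\mu\cdot(a+b)/2}P_\alpha(b-a),\qquad\mu\in\R^d,\ \alpha\in\Sym .
\]

\subsection{Three lemmas}

\begin{lemma}\label{taylor}
For $f\in C^m(\R^d)$, the function $\Err_f$ is antisymmetric and
\begin{equation}\label{tay1}
|\Err_f(a,b)|\leq C\sup_{[a,b]}|D^mf|\;|b-a|^m .
\end{equation}
If $f\in C^{m+1}(\R^d)$, then
\begin{equation}\label{tay2}
\big|\Err_f(a,b)-c_\nu\big\langle D^mf(\tfrac{a+b}2),(b-a)^{\otimes m}\big\rangle\big|\leq C\|D^{m+1}f\|_\infty|b-a|^{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
Antisymmetry follows from the symmetry of $\nu$. The number $\Err_f(a,b)$ is the integral of $g(\theta)=\nabla f(a+\theta(b-a))\cdot(b-a)$ against $d\theta-\nu(d\theta)$. This signed measure annihilates the polynomials of degree at most $m-2$, and gives $(\theta-\frac12)^{m-1}$ the integral $(m-1)!\,c_\nu$. Expand $g$ at $\frac12$ to order $m-2$ for (\ref{tay1}), and to order $m-1$ for (\ref{tay2}).
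\end{proof}

\begin{lemma}\label{gauss}
For every vector $c$ and every $s\in[\frac12,1]$,
\[
\int(1+|v|)^{m+1}|\varphi_s(v-c)-\varphi_1(v)|\,dv\leq C(|c|+1-s)(1+|c|)^{m+1}.
\]
\end{lemma}

\begin{proof}
For $s\in[\frac12,1]$, both $|\nabla\varphi_s(v)|$ and $|\partial_s\varphi_s(v)|$ are at most $Ce^{-|v|^2/4}$. Integrate along the segment from $(0,1)$ to $(c,s)$, and use $1+|v|\leq(1+|v-\theta c|)(1+|c|)$ for $\theta\in[0,1]$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that the following three conditions hold.
\begin{itemize}
\item[\rm(H1)] $\|S_{j,N}(F)\|_4\leq C\|F\|_*\sqrt N$ for all $F\in\mathscr A$, $j\geq0$ and $N\geq1$.
\item[\rm(H2)] For each $\alpha\in\Sym$, $N^{-1/2}\big\|E[S_{0,N}(F_{\mu,\alpha})\,|\,\xi_s,s\leq0]\big\|_2\to0$ as $N\to\infty$ and $\mu\to0$ jointly, the value $\mu=0$ being allowed.
\item[\rm(H3)] As $\delta\to0$, the finite-dimensional marginals of $(V^\delta_t)_{t\in I}$ converge stably to those of an $\Sym$-valued Brownian motion $V$ independent of $(X,Y)$.
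\end{itemize}
Then, for every $f\in C^m(\R^d)$, $A^\delta(f)$ converges stably in $C(I)$ to
\[
A_t(f):=c_\nu\int_0^t\langle D^mf(\xi_s),dV_s\rangle .
\]
\end{lemma}

Lemma \ref{transfer} is proved in Section 6.

\section{Proof of Theorem \ref{thmX}}

Here $\xi=X$ and $H<1/2$. By Lemma \ref{transfer}, it is enough to check (H1)--(H3) with $V=B$.

\subsection{Step 1: A conditional estimate}

Conditions (H1) and (H2) depend only on the law of $X$. We may therefore use the Mandelbrot--van Ness representation
\[
X_t=c_H\int_\R\big((t-u)_+^{H-1/2}-(-u)_+^{H-1/2}\big)\,d\beta_u,
\]
with $\beta$ a $d$-dimensional Brownian motion. Let $\F_l$ be generated by the increments of $\beta$ on $(-\infty,l]$. Fix $F\in\mathscr A$ with $\|F\|_*\leq1$, and put $\zeta_k=F(X_k,X_{k+1})$ for $k\geq0$. Then $\zeta_k$ is $\F_{k+1}$-measurable and $\|\zeta_k\|_4\leq C$. We claim that
\begin{equation}\label{mix}
\|E[\zeta_k|\F_l]\|_4\leq C(1+k-l)^{H-1},\qquad0\leq l\leq k .
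\end{equation}

It suffices to treat large $r=k-l$. For $t\geq l$, the variable $X'_t=c_H\int_l^t(t-u)^{H-1/2}d\beta_u$ is independent of $\F_l$, and $X_t-X'_t$ is $\F_l$-measurable. Put $U=\frac12(X_k+X_{k+1})$ and $\Delta=X_{k+1}-X_k$, and define $U',\Delta'$ in the same way from $X'$. For each coordinate,
\begin{align*}
\Var(\Delta-\Delta')&=c_H^2\int_r^\infty\big((u+1)^{H-1/2}-u^{H-1/2}\big)^2du\leq Cr^{2H-2},\\
0\leq\Cov(U',\Delta')&=\frac{c_H^2}{4H}\big((r+1)^{2H}-r^{2H}\big)\leq Cr^{2H-1},\\
\Var U'&\geq\tfrac14\Var X'_k=\frac{c_H^2}{8H}\,r^{2H}.
\end{align*}
The last inequality holds because the kernel of $X'$ is positive. Consequently the Gaussian vector
\[
M:=E[\Delta\,|\,\F_l,U]=\Delta-\Delta'+\frac{\Cov(U',\Delta')}{\Var U'}\,U'
\]
has centred coordinates of variance $\sigma^2\leq Cr^{2H-2}$, and $\sigma^2\leq\frac12$ for large $r$.

Given $\F_l$ and $U$, the vector $\Delta$ has density $\varphi_{1-\sigma^2}(\cdot-M)$. The function $v\mapsto F(U-v/2,U+v/2)$ is odd, so its integral against $\varphi_1$ vanishes. Lemma \ref{gauss} yields
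\[
|E[\zeta_k|\F_l,U]|\leq C(|M|+\sigma^2)(1+|M|)^{m+1}.
\]
The right-hand side has $L^4$ norm at most $C\sigma$, which proves (\ref{mix}).

\subsection{Step 2: Proving (H1) and (H2)}

By (\ref{mix}), $\|E[S_{0,N}(F)|\F_0]\|_4\leq CN^H$. As $X_s$ is $\F_0$-measurable for $s\leq0$ and $H<1/2$, (H2) follows.

For (H1), let $2^{p-1}<N\leq2^p$ and redefine $\zeta_k=0$ for $k\geq j+N$. For $0\leq q\leq p$, cut $\{j,\dots,j+2^p-1\}$ into consecutive blocks $K$ of length $2^q$, and put
\[
\Theta_K=E\Big[\sum_{k\in K}\zeta_k\,\Big|\,\F_{\min K}\Big],\qquad\Lambda_q=\sum_{|K|=2^q}\Theta_K .
\]
By (\ref{mix}), $\|\Theta_K\|_4\leq C|K|^H$. If $K'$ and $K''$ are the halves of $K$, then $\Theta_{K'}+\Theta_{K''}-\Theta_K$ is $\F_{1+\max K}$-measurable and is centred given $\F_{\min K}$. Burkholder's inequality gives
\[
\|\Lambda_{q-1}-\Lambda_q\|_4\leq C2^{(p-q)/2}2^{qH}.
\]
Likewise $S_{j,N}(F)-\Lambda_0=\sum_k(\zeta_k-E[\zeta_k|\F_k])$ has norm at most $C2^{p/2}$. Finally $\|\Lambda_p\|_4\leq C2^{pH}$. Since $\sum_q2^{q(H-1/2)}<\infty$, adding these bounds proves (H1).

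\subsection{Step 3: Proving (H3) and the positivity of $\Sigma_X$}

Let $\rho(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$. Since $H<1/2$, we have $\rho(0)=1$, $\rho(k)=\rho(-k)<0$ for $k\neq0$, and $\sum_{k\in\Z}\rho(k)=0$. Hence $\sum_{k\neq0}|\rho(k)|=1$, each term being at most $\frac12$. Thus $r_q:=\sum_k\rho(k)^q$ satisfies $r_1=0$ and $r_q\geq\frac34$ for $q\geq3$.

Let $P_\alpha^{q}$ be the component of $P_\alpha(X_1)$ in the $q$-th Wiener chaos. It vanishes unless $q$ is odd and $q\leq m$, and $\|P^m_\alpha\|_2^2=m!\,|\alpha|^2$. Therefore (\ref{Sigma}) converges, and
\begin{equation}\label{posX}
\Sigma_X(\alpha)=\sum_qr_q\|P_\alpha^q\|_2^2\geq m!\,r_m|\alpha|^2 .
\end{equation}

The tensors $\lambda^{\otimes m}$ with $|\lambda|=1$ span $\Sym$. For such $\lambda$, the process $\lambda\cdot X$ is a real fractional Brownian motion. The variable $\langle\lambda^{\otimes m},V_t^\delta\rangle$ is a fixed linear combination of
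\[
V_t^{\delta,q,\lambda}=\sqrt\delta\int_0^{t/\delta}\He_q\big(\lambda\cdot(X^{(\delta)}_{\lfloor r\rfloor+1}-X^{(\delta)}_{\lfloor r\rfloor})\big)\,dr,\qquad q=1,3,\dots,m.
\]
Because $\rho$ is summable,
\[
E\big[V_t^{\delta,q,\lambda}V_{t'}^{\delta,q,\lambda'}\big]\to q!\,(\lambda\cdot\lambda')^q\,r_q\,\tfrac12(|t|+|t'|-|t-t'|).
\]
In particular the terms with $q=1$ tend to $0$ in $L^2$. For $q\geq3$, $V_t^{\delta,q,\lambda}$ lies in the $q$-th chaos, so it is orthogonal to the values of $X$ and to the terms of other orders. By (c), any finite family of these variables and of values of $X$ has a jointly Gaussian limit, in which the two groups are independent. Since $Y$ is independent of $X$, this proves (H3) with $V=B$, and Theorem \ref{thmX} follows. \qed

\medskip
For $m=3$ there is equality in (\ref{posX}). With $d=2$ and the midpoint rule,
\[
c_\nu^2\,\Sigma_X(D^3f)=\frac{r_3}{96}\big((\partial_{111}f)^2+(\partial_{222}f)^2\big)+\frac{r_3}{32}\big((\partial_{112}f)^2+(\partial_{122}f)^2\big),
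\]
which gives back the four constants of \cite{Z1}.

\section{Proof of Theorem \ref{thmT}}

\subsection{Step 1: Separating $X$ from $Y$}

Put $\delta=2^{-n/2}$ and $y_n(t)=Y_{T_{\lfloor2^nt\rfloor,n}}$. For every $H$,
\begin{equation}\label{sep}
\tilde R_n(f,t)=\int_0^{y_n(t)/\delta}\Err_f\big(X_{\delta\lfloor r\rfloor},X_{\delta\lfloor r\rfloor+\delta}\big)\,dr .
\end{equation}
This is the cancellation found in \cite[Lemmas 2.4 and 2.5]{KL1}. Indeed, both sides vanish at $t=0$. When $y_n$ jumps from $j\delta$ to $(j\pm1)\delta$, both change by $\Err_f(X_{j\delta},X_{(j\pm1)\delta})$, by antisymmetry.

\subsection{Step 2: Proving (\ref{limT}) and parts 1 and 2}

By (\ref{KL}), $y_n\to Y$ locally uniformly, almost surely. If $H<1/2$, the left-hand side of (\ref{limT}) is the process of Theorem \ref{thmX} evaluated at $y_n(t)$. Composition is continuous at pairs of continuous paths, so (\ref{limT}) follows.

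If $H\geq1/2$, then $X$ is locally H\"older continuous of order $2/5$. By (\ref{tay1}) and (\ref{sep}), $\sup_{s\leq t}|\tilde R_n(f,s)|=O(\delta^{2m/5-1})\to0$ almost surely.

Parts 1 and 2 now follow from the identity
\begin{equation}\label{tele}
\tilde O_n(f,t)=f(X_{y_n(t)})-f(0)-\tilde R_n(f,t).
\end{equation}

\subsection{Step 3: Proving part 3}

Let $\Lambda$ be the right-hand side of (\ref{limT}) at time $t$. Given $(X,Y)$, it is centred Gaussian with variance $c_\nu^2|\int_0^{Y_t}\Sigma_X(D^mf(X_u))du|$. The open set $\{D^mf\neq0\}$ is not empty, and $Z_t$ has full support. By continuity and (\ref{posX}), the conditional variance is positive with positive probability. In particular $\Lambda$ is not almost surely equal to a function of $(X,Y)$.

Let $H=\frac1{2m}$. If $\tilde O_n(f,t)$ converged in probability, so would $\tilde R_n(f,t)$, by (\ref{tele}). Its limit $\Lambda'$ would be a function of $(X,Y)$. Stable convergence gives $(\Lambda',\tilde R_n(f,t))\to(\Lambda',\Lambda)$ in law, whence $\Lambda=\Lambda'$, a contradiction.

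Let $H<\frac1{2m}$. The factor $2^{n(2mH-1)/4}$ then tends to $0$. A tight subsequence of $\tilde O_n(f,t)$ would force $\Lambda=0$, again a contradiction. \qed

\section{Proof of Theorem \ref{thmD}}

Here $\xi=Z$ and $H\in(0,1)$. Steps 1 to 4 check (H1)--(H3) with $V=W$.

Let $\Pi$ be the law of $X$ on the space of continuous paths $\omega:\R\to\R^d$ with $\omega(0)=0$. The shifts $\tau_x\omega=\omega(x+\cdot)-\omega(x)$ preserve $\Pi$. They form a mixing flow, because $\Pi$ is Gaussian and the covariance of $\omega(u)$ and $(\tau_x\omega)(v)$ tends to $0$ as $|x|\to\infty$.

\subsection{Step 1: Proving (H1)}

Let $\|F\|_*\leq1$ and $\Phi(x,y)=F(X_x,X_y)$. Uniformly in $x$,
\begin{equation}\label{Phi}
\|\Phi(x,x+z)\|_4\leq C(1+|z|)^{m+1}.
\end{equation}
By independence, each term $\Phi(Y_k,Y_{k+1})$ of $S_{j,N}(F)$ has $L^4$ norm at most $C$. We may thus assume $j\geq1$. Put
\[
\phi(y)=\int\Phi(y,y+z)\varphi_1(z)\,dz,\qquad
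\hat\phi_k(y)=\int\Phi(y,y+z)\,\varphi_{\frac k{k+1}}\Big(z+\frac y{k+1}\Big)dz .
\]
The density in $\hat\phi_k$ is that of $Y_k-Y_{k+1}$ given $Y_{k+1}=y$. Set
\[
D_k=\Phi(Y_k,Y_{k+1})-\phi(Y_k),\qquad\hat D_k=\Phi(Y_{k+1},Y_k)-\hat\phi_k(Y_{k+1}).
\]
The $D_k$ are martingale differences for the filtration $\sigma(X,Y_1,\dots,Y_k)$. Read in decreasing order of $k$, the $\hat D_k$ are martingale differences for $\sigma(X,Y_k,Y_{k+1},\dots)$. Both sequences are bounded in $L^4$. By antisymmetry,
\[
2\Phi(Y_k,Y_{k+1})=D_k-\hat D_k+\big(\phi(Y_k)-\phi(Y_{k+1})\big)+(\phi-\hat\phi_k)(Y_{k+1}).
\]
Sum over $j\leq k<j+N$. The first two terms contribute at most $C\sqrt N$ in $L^4$, by (a). The third telescopes and contributes at most $C$. For the fourth, (\ref{Phi}) and Lemma \ref{gauss} give, for fixed $y$,
\[
\|(\phi-\hat\phi_k)(y)\|_4\leq C\,\frac{|y|+1}{k+1}\Big(1+\frac{|y|}{k+1}\Big)^{m+1}.
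\]
By independence, $\|(\phi-\hat\phi_k)(Y_{k+1})\|_4\leq Ck^{-1/2}$. These terms also add up to at most $C\sqrt N$, and (H1) is proved.

\subsection{Step 2: Proving (H2)}

The path $(Z_s)_{s\leq0}$ is a function of $X$ and of $(Y_s)_{s\leq0}$, and the latter is independent of $(X,(Y_s)_{s\geq0})$. It is therefore enough to estimate $e_k=E[F_{\mu,\alpha}(Z_k,Z_{k+1})|X]$.

Put $g_{\mu,z}(x)=F_{\mu,\alpha}(X_x,X_{x+z})$, so that $\|g_{\mu,z}(x)\|_2\leq C|z|^{mH}$. The substitution $(x,z)\mapsto(x+z,-z)$ changes the sign of $g_{\mu,z}(x)$. Hence, for $k\geq1$,
\begin{equation}\label{anti}
e_k=\iint\varphi_k(x)g_{\mu,z}(x)\varphi_1(z)\,dx\,dz=\iint w_{k,z}(x)g_{\mu,z}(x)\varphi_1(z)\,dx\,dz,
\end{equation}
where $w_{k,z}(x)=\frac12(\varphi_k(x)-\varphi_k(x+z))$. For all real $k>0$,
\begin{equation}\label{w}
\|w_{k,z}\|_{L^1(\R)}\leq C|z|k^{-1/2},\qquad\|w'_{k,z}\|_{L^1(\R)}\leq C|z|k^{-1}.
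\end{equation}

Fix $L\geq1$ and let $\bar g_{\mu,z}(x)=L^{-1}\int_0^Lg_{\mu,z}(x+u)\,du$. Moving the average onto $w_{k,z}$ gives
\[
\Big\|\int w_{k,z}(x)\big(g_{\mu,z}-\bar g_{\mu,z}\big)(x)\,dx\Big\|_2\leq CL\,|z|^{1+mH}k^{-1}.
\]
Next, $e^{-i\mu\cdot X_x}\bar g_{\mu,z}(x)$ is $\bar g_{\mu,z}(0)$ computed on the path $\tau_xX$. So $\|\bar g_{\mu,z}(x)\|_2$ does not depend on $x$, and
\[
\|e_k\|_2\leq C\epsilon(L,\mu)k^{-1/2}+CLk^{-1},\qquad
\epsilon(L,\mu):=\int|z|\,\|\bar g_{\mu,z}(0)\|_2\,\varphi_1(z)\,dz .
\]
By dominated convergence, $\epsilon(L,\mu)\to\epsilon(L,0)$ as $\mu\to0$. Since $\|e_0\|_2\leq C$, it follows that
\[
\limsup_{N\to\infty,\ \mu\to0}N^{-1/2}\sum_{k<N}\|e_k\|_2\leq C\epsilon(L,0).
\]
Finally, $g_{0,z}(u)=P_\alpha((\tau_uX)(z))$ is centred because $P_\alpha$ is odd. The mean ergodic theorem and dominated convergence give $\epsilon(L,0)\to0$ as $L\to\infty$. This proves (H2).

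\subsection{Step 3: A martingale approximation}

For $k\geq0$ put $\omega_k=\tau_{Y_k}X$ and $z_k=Y_{k+1}-Y_k$. Then $\omega_{k+1}=\tau_{z_k}\omega_k$ and $Z_{k+1}-Z_k=\omega_k(z_k)$. The sequence $(\omega_k)$ is a stationary Markov chain with marginal $\Pi$ and transition operator
\[
Qu=\int(u\circ\tau_z)\,\varphi_1(z)\,dz,\qquad u\in L^2(\Pi).
\]
The operator $Q$ is the square of the self-adjoint operator defined in the same way with $\varphi_{1/2}$. Hence all its powers are nonnegative.

We work in the real space $L^2(\Pi(d\omega)\varphi_1(z)dz)$, with norm $\|\cdot\|$. Put $\partial u(\omega,z)=u(\tau_z\omega)-u(\omega)$. Then $\|\partial u\|^2=2\langle u,u-Qu\rangle$. If $Qu=u$, then $u\circ\tau_z=u$ for almost every $z$, and $u$ is constant by mixing. So the chain is ergodic.

The involution $\iota(\omega,z)=(\tau_z\omega,-z)$ preserves the measure. Let $\mathcal L$ be the closed subspace $\{\Phi:\Phi\circ\iota=-\Phi\}$. It contains every $\partial u$, and it contains $\Phi_\alpha(\omega,z):=P_\alpha(\omega(z))$. For $\Phi\in\mathcal L$ put $b_\Phi=\int\Phi(\cdot,z)\varphi_1(z)dz$. Applying $\iota$, we get
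\begin{equation}\label{adj}
\iint\Phi(\omega,z)\,u(\tau_z\omega)\,\Pi(d\omega)\varphi_1(z)dz=-\langle b_\Phi,u\rangle,\qquad\text{so}\qquad\langle\Phi,\partial u\rangle=-2\langle b_\Phi,u\rangle .
\end{equation}
With the Markov property this gives, for $k\geq1$,
\[
E[\Phi(\omega_0,z_0)\Phi(\omega_k,z_k)]=-\langle b_\Phi,Q^{k-1}b_\Phi\rangle\leq0 .
\]
Consequently
\begin{equation}\label{var}
0\leq\frac1N\Big\|\sum_{k<N}\Phi(\omega_k,z_k)\Big\|_2^2=\|\Phi\|^2-2\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\langle b_\Phi,Q^{k-1}b_\Phi\rangle\leq\|\Phi\|^2 .
\end{equation}
Take $\Phi=\Phi_\alpha$. By monotone convergence, the series (\ref{Sigma}) converges and the quantity in (\ref{var}) tends to $\Sigma_Z(\alpha)$.

Let $\mathcal L_0\subset\mathcal L$ be the closure of $\{\partial u:u\in L^2(\Pi)\}$. Write $\Phi_\alpha=\Psi_\alpha+\Gamma_\alpha$ with $\Gamma_\alpha\in\mathcal L_0$ and $\Psi_\alpha\perp\mathcal L_0$. By (\ref{adj}), $b_{\Psi_\alpha}=0$, so the $\Psi_\alpha(\omega_k,z_k)$ are martingale differences. The sum of the $\partial u(\omega_k,z_k)$ telescopes. Hence, by (\ref{var}),
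\[
\Big\|\sum_{k<N}\Gamma_\alpha(\omega_k,z_k)\Big\|_2\leq2\|u\|+\sqrt N\,\|\Gamma_\alpha-\partial u\|\qquad\text{for every }u .
\]
We conclude that
\begin{equation}\label{approx}
\Big\|\sum_{k<N}\big(P_\alpha(Z_{k+1}-Z_k)-\Psi_\alpha(\omega_k,z_k)\big)\Big\|_2=o(\sqrt N),\qquad\Sigma_Z(\alpha)=\|\Psi_\alpha\|^2 .
\end{equation}

\subsection{Step 4: Proving (H3)}

The map $\alpha\mapsto\Psi_\alpha$ is linear, so $\Psi_\alpha=\langle\alpha,\Psi\rangle$ for an $\Sym$-valued function $\Psi$. The isometry induced by $\omega\mapsto-\omega$ preserves $\mathcal L_0$ and sends $\Phi_\alpha$ to $-\Phi_\alpha$. Therefore $\Psi(-\omega,z)=-\Psi(\omega,z)$, and
\begin{equation}\label{orth}
E[z_0\,\Psi(\omega_0,z_0)]=0 .
\end{equation}

Let $(\omega_k^\delta,z_k^\delta)$ be built as in Step 3 from the pair $(\delta^{-H/2}X_{\sqrt\delta\,\cdot},\ \delta^{-1/2}Y_{\delta\,\cdot})$. This pair has the law of $(X,Y)$, and its composition is $Z^{(\delta)}$. The vectors
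\[
D_k^\delta=\sqrt\delta\,\big(\Psi(\omega_k^\delta,z_k^\delta),\,z_k^\delta\big)\in\Sym\times\R
\]
are martingale differences for the filtration $\sigma(X,\,Y_s:0\leq s\leq k\delta)$. Their conditional covariance is $\delta$ times a fixed integrable function of $\omega_k^\delta$. By the ergodic theorem, (\ref{approx}) and (\ref{orth}), the first condition of (d) holds with $\Gamma=\mathrm{diag}(\Sigma_Z,1)$. The second holds in $L^1$, by stationarity and square integrability.

Let $G\in\sigma(X)$ have positive probability. Since $G$ belongs to the initial $\sigma$-field, the martingale property and both conditions remain true under $\PP(\cdot|G)$. Under each such measure the partial sums thus converge in law to the same pair of independent Brownian motions. Their second component is $Y_{\delta\lfloor t/\delta\rfloor}$, which tends to $Y_t$ locally uniformly. By (\ref{approx}), their first component differs from $V_t^\delta$ by a term that tends to $0$ in $L^2$. Hence
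\[
(X,Y,V^\delta_{t_1},\dots,V^\delta_{t_r})\to(X,Y,W_{t_1},\dots,W_{t_r})\quad\text{in law},
\]
with $X$, $Y$, $W$ independent. This is (H3).

\subsection{Step 5: Positivity of $\Sigma_Z$}

Suppose that $\Sigma_Z(\alpha)=0$. By (\ref{approx}), $\Phi_\alpha\in\mathcal L_0$, so $\Phi_\alpha$ is the almost everywhere limit of a sequence $\partial u_n$. Every function $\Phi=\partial u_n$ satisfies
\[
\Phi(\omega,z+z')=\Phi(\omega,z)+\Phi(\tau_z\omega,z').
\]
The three maps sending $(\omega,z,z')$ to the arguments above pull null sets back to null sets. So $\Phi_\alpha$ satisfies this identity almost everywhere. Choose $z,z'>0$ for which it holds $\Pi$-almost surely. The vector $(X_z,X_{z+z'}-X_z)$ has a positive density on $\R^{2d}$. Hence $P_\alpha(v+v')=P_\alpha(v)+P_\alpha(v')$ for all $v,v'$. Taking $v=v'$ gives $(2^m-2)P_\alpha=0$, that is, $\alpha=0$.

\subsection{Step 6: Uniform partitions}

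We have $n^{(mH-1)/2}R_n(f,t)=A^{1/n}_{\lfloor nt\rfloor/n}(f)$, so Lemma \ref{transfer} gives (\ref{limD}). The first assertion of part 1, and part 2, follow from
\[
O_n(f,t)=f(Z_{\lfloor nt\rfloor/n})-f(0)-R_n(f,t).
\]
Given $(X,Y)$, the limit in (\ref{limD}) is centred Gaussian with variance $c_\nu^2\int_0^t\Sigma_Z(D^mf(Z_s))\,ds$. Under the assumptions of part 3, Step 5 shows that this is positive on the event $\{D^mf(Z_t)\neq0\}$, which has positive probability. The two arguments of Section 4.3 then prove part 3.

\subsection{Step 7: Arbitrary partitions}

Let $H>1/m$, and choose $\varepsilon>0$ with $1+2\varepsilon<mH$. We must show that $\sum_k\Err_f(Z_{t_k},Z_{t_{k+1}})\to0$ in probability. We argue conditionally on $X$.

Let $\chi$ be the projection of $\R$ onto $[-L,L]$, and put $\Phi(x,y)=\Err_f(X_{\chi(x)},X_{\chi(y)})$. This function is antisymmetric. By (\ref{tay1}) and the H\"older continuity of $X$,
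\[
|\Phi(x,y)|\leq K|x-y|^{1+2\varepsilon},
\]
with $K=K(X,L)$ finite. So $\Xi_{s,u}=\Phi(Y_s,Y_u)$ satisfies the first bound in (e). Let $(\F_r)$ be the filtration of $(Y_r)_{r\geq0}$. The substitution used in (\ref{anti}) gives, for $r<s<u$,
\[
E[\Xi_{s,u}|\F_r]=\iint w_{s-r,z}(x-Y_r)\,\Phi(x,x+z)\,\varphi_{u-s}(z)\,dx\,dz .
\]
By (\ref{w}), this is at most $CK(s-r)^{-1/2}(u-s)^{1+\varepsilon}$ in absolute value. By (e), $\sum_k\Xi_{t_k,t_{k+1}}\to0$ in conditional probability for almost every $X$, hence in probability. This sum equals $\sum_k\Err_f(Z_{t_k},Z_{t_{k+1}})$ on $\{\sup_{0\leq s\leq t}|Y_s|\leq L\}$. Letting $L\to\infty$ completes the proof of Theorem \ref{thmD}. \qed

\section{Proof of Lemma \ref{transfer}}

\subsection{Step 1: Tightness and reduction to trigonometric polynomials}

Since $(\xi_{-t})$ has the law of $\xi$, splitting a sum at $0$ extends (H1) to all $j\in\Z$. Suppose first that $D^mf$ is bounded, and put
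\[
F^\delta(a,b)=\delta^{-mh}\Err_f(\delta^ha,\delta^hb).
\]
By (\ref{tay1}), $\|F^\delta\|_*\leq C\|D^mf\|_\infty$. The process $A^\delta(f)$ interpolates linearly the partial sums of $\sqrt\delta\,F^\delta(\xi^{(\delta)}_k,\xi^{(\delta)}_{k+1})$. So (H1) gives
\begin{equation}\label{incr}
\|A_t^\delta(f)-A_s^\delta(f)\|_4\leq C\|D^mf\|_\infty|t-s|^{1/2},\qquad\|V_t^\delta-V_s^\delta\|_4\leq C|t-s|^{1/2},
\end{equation}
the second bound being obtained in the same way from $F_{0,\alpha}$. The conditionally Gaussian process $A(f)$ also satisfies the first bound. By (b), the family $A^\delta(f)$ is tight and, with $I_T=I\cap[-T,T]$,
\begin{equation}\label{sup}
\big\|\sup_{I_T}|A^\delta(f)|\big\|_4+\big\|\sup_{I_T}|A(f)|\big\|_4\leq C_T\|D^mf\|_\infty .
\end{equation}

Now let $f\in C^m$ be arbitrary and $\delta\leq1$. On the event $\{\sup_{I_{T+1}}|\xi|<L\}$, the restrictions of $A^\delta(f)$ and $A(f)$ to $I_T$ depend only on the values of $f$ in the ball of radius $L$. The probability of this event tends to $1$ as $L\to\infty$. We may therefore replace $f$ by a periodic $C^m$ function that agrees with it on this ball. The Fej\'er means of such a function converge to it uniformly, together with their derivatives up to order $m$. By linearity and (\ref{sup}), it remains to prove stable convergence of the finite-dimensional marginals when $f$ is a trigonometric polynomial.

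\subsection{Step 2: Freezing the weight}

Fix $s<t$ in $I$. For an integer $p\geq1$ put $s_l=s+l(t-s)/p$. We claim that, for every trigonometric polynomial $f$,
\begin{equation}\label{freeze}
\lim_{p\to\infty}\limsup_{\delta\to0}\Big\|A_t^\delta(f)-A_s^\delta(f)-c_\nu\sum_{l=0}^{p-1}\big\langle D^mf(\xi_{s_l}),V^\delta_{s_{l+1}}-V^\delta_{s_l}\big\rangle\Big\|_2=0 .
\end{equation}
By linearity we may take $f(a)=e^{i\lambda\cdot a}$, so that $D^mf=i^mf\,\alpha$ with $\alpha=\lambda^{\otimes m}$. Put
\[
\mu=\delta^h\lambda,\qquad k_l=\lfloor s_l/\delta\rfloor,\qquad N_l=k_{l+1}-k_l .
\]
By (\ref{tay2}), $\|F^\delta-c_\nu i^mF_{\mu,\alpha}\|_*\leq C\delta^h$. By (H1), replacing $F^\delta$ with $c_\nu i^mF_{\mu,\alpha}$ causes an error $O(\delta^h)$ in $L^2$. For fixed $p$, replacing each $s_l$ with $k_l\delta$ causes an error $o(1)$, by (\ref{incr}) and the continuity of $\xi$. After these changes, the variable in (\ref{freeze}) becomes $c_\nu i^m\sum_lG_l$, where
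\[
G_l=e^{i\mu\cdot\xi^{(\delta)}_{k_l}}\,G'_l,\qquad
G'_l=\sqrt\delta\sum_{k=0}^{N_l-1}(F_{\mu,\alpha}-F_{0,\alpha})(\xi^{l}_k,\xi^{l}_{k+1}),\qquad
\xi^l_r=\xi^{(\delta)}_{k_l+r}-\xi^{(\delta)}_{k_l}.
\]
Each process $\xi^l$ has the law of $\xi$. We expand $E|\sum_lG_l|^2$.

\emph{Off-diagonal terms.} For $l'<l$, the variable
\[
\overline{G_{l'}}\,e^{i\mu\cdot\xi^{(\delta)}_{k_l}}=\overline{G'_{l'}}\;e^{i\mu\cdot(\xi^{(\delta)}_{k_l}-\xi^{(\delta)}_{k_{l'}})}
\]
is a function of $(\xi^l_r)_{r\leq0}$. Therefore
\[
\big|E[\overline{G_{l'}}G_l]\big|\leq\|G'_{l'}\|_2\,\big\|E[G'_l\,|\,\xi^l_r,r\leq0]\big\|_2 .
\]
The first factor is bounded, by (H1). For fixed $p$ the second tends to $0$ with $\delta$, by (H2).

\emph{Diagonal terms.} Fix $\eta>0$. Write $F_{\mu,\alpha}-F_{0,\alpha}=F'+F''$, where
\[
F'(a,b)=(F_{\mu,\alpha}-F_{0,\alpha})(a,b)\,\mathbf 1_{\{|\mu\cdot(a+b)/2|\leq\eta\}}.
\]
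Both functions belong to $\mathscr A$, with $\|F'\|_*\leq C\eta$ and $\|F''\|_*\leq C$. Moreover $S_{0,N_l}(F'')=0$ unless $\sup_{0\leq r\leq N_l}|\mu\cdot\xi_r|>\eta$. For small $\delta$ we have $N_l\delta\leq2(t-s)/p$. Then (H1), H\"older's inequality and self-similarity give
\[
\|G_l\|_2\leq Cp^{-1/2}\Big(\eta+\PP\Big(\sup_{0\leq r\leq2(t-s)/p}|\lambda\cdot\xi_r|>\eta\Big)^{1/4}\Big).
\]
The probability on the right tends to $0$ as $p\to\infty$.

Altogether, $\limsup_p\limsup_\delta E|\sum_lG_l|^2\leq C\eta^2$. As $\eta$ is arbitrary, (\ref{freeze}) follows.

\subsection{Step 3: Conclusion}

Let $f$ be a real trigonometric polynomial, and take finitely many intervals $[s,t]\subset I$. For fixed $p$, (H3) shows that the sums over $l$ in (\ref{freeze}) converge, jointly and stably, to the same sums with $V$ in place of $V^\delta$. As $p\to\infty$, the latter converge in $L^2$ to $\int_s^t\langle D^mf(\xi_r),dV_r\rangle$. By (\ref{freeze}), the increments of $A^\delta(f)$ over these intervals converge jointly and stably to those of $A(f)$. With Step 1, this proves the lemma. \qed

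\begin{remark}\rm
The proof used only that $f\mapsto\Err_f$ is linear and has the properties listed in Lemma \ref{taylor}. For $d=1$, the function $\frac{c_\nu}2(f^{(m)}(a)+f^{(m)}(b))(b-a)^m$ has these properties too. Hence, for every $H\in(0,1)$, every odd $m\geq3$ and every continuous $g:\R\to\R$,
\[
n^{(mH-1)/2}\sum_{k=0}^{\lfloor nt\rfloor-1}\frac{g(Z_{k/n})+g(Z_{(k+1)/n})}2\,(Z_{(k+1)/n}-Z_{k/n})^m\longrightarrow\int_0^tg(Z_s)\,dW_s
\]
stably in $D[0,\infty)$. For odd powers, this identifies the normalization and the limit that are left undetermined in the introduction of \cite{Z2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNN} G. Binotto, I. Nourdin and D. Nualart (2018): Weak symmetric integrals with respect to the fractional Brownian motion. \emph{Ann. Probab.} 46. arXiv:1606.04046.

\bibitem{BM} P. Breuer and P. Major (1983): Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.

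\bibitem{Bu1} K. Burdzy (1993): Some path properties of iterated Brownian motion. \emph{Seminar on Stochastic Processes 1992}, Birkh\"auser, 67--87.

\bibitem{Bu2} K. Burdzy (1994): Variation of iterated Brownian motion. \emph{CRM Proc. Lecture Notes} 5, 35--53.

\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick (1989): An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Statist. Phys.} 55, 787--855.

\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo and P. Vallois (2005): $m$-order integrals and generalized It\^o's formula; the case of a fractional Brownian motion with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41, 781--806.

\bibitem{HJN} D. Harnett, A. Jaramillo and D. Nualart (2017): Symmetric stochastic integrals with respect to a class of self-similar Gaussian processes. arXiv:1706.03890.

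\bibitem{JS} J. Jacod and A. N. Shiryaev (2003): \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer.

\bibitem{KL1} D. Khoshnevisan and T. M. Lewis (1999): Stochastic calculus for Brownian motion on a Brownian fracture. \emph{Ann. Appl. Probab.} 9, 629--667.

\bibitem{KL2} D. Khoshnevisan and T. M. Lewis (1999): Iterated Brownian motion and its intrinsic skeletal structure. \emph{Progr. Probab.} 45, Birkh\"auser, 201--210.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan (1986): Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1--19.

\bibitem{Le} K. L\^e (2020): A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25.

\bibitem{LT} Y. Liu and S. Tindel (2017): Discrete rough paths and limit theorems. arXiv:1707.01783.

\bibitem{LZ} T. J. Lyons and W. Zheng (1988): A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 249--271.

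\bibitem{MP} T. Matsuda and N. Perkowski (2024): An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. \emph{Forum Math. Sigma} 12. arXiv:2206.01686.

\bibitem{NP} I. Nourdin and G. Peccati (2008): Weighted power variations of iterated Brownian motion. \emph{Electron. J. Probab.} 13, 1229--1256.

\bibitem{NRS} I. Nourdin, A. R\'eveillac and J. Swanson (2010): The weak Stratonovich integral with respect to fractional Brownian motion with Hurst parameter $1/6$. \emph{Electron. J. Probab.} 15. arXiv:1006.4238.

\bibitem{NoZ} I. Nourdin and R. Zeineddine (2014): An It\^o-type formula for the fractional Brownian motion in Brownian time. \emph{Electron. J. Probab.} 19. arXiv:1312.0818.

\bibitem{NuZ} D. Nualart and R. Zeineddine (2017): Symmetric weighted odd-power variations of fractional Brownian motion and applications. arXiv:1711.04085.

\bibitem{PT} G. Peccati and C. A. Tudor (2005): Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer, 247--262.

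\bibitem{PU} M. Peligrad and S. Utev (2005): A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.} 33, 798--815.

\bibitem{Z1} R. Zeineddine (2014): Change-of-variable formula for the bi-dimensional fractional Brownian motion in Brownian time. arXiv:1412.5341.

\bibitem{Z2} R. Zeineddine (2016): Asymptotic behavior of weighted power variations of fractional Brownian motion in Brownian time. arXiv:1604.03157.

\end{thebibliography}

\end{document}
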